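# A real-variable proof of the Chaumont–Małecki entrance-law formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chaumont and Małecki computed the Laplace transform of the entrance law of reflected excursions for symmetric Lévy processes with increasing exponent. Their proof uses analytic continuation and the representation and inversion theory of Stieltjes functions. We derive the formula from one beta integral. The proof uses no complex analysis, and the inversion needs neither monotonicity nor smoothness of the exponent.

## 1. The theorem and earlier work

Let $X$ be a symmetric real Lévy process that is not compound Poisson (in particular, not zero), with $\mathbb E\cos(uX_t)=e^{-t\Psi(u)}$. The exponent $\Psi$ is continuous, nonnegative and unbounded, with $\Psi(0)=0$ and $\Psi(u)\le C(1+u^2)$.

Let $n$ be the Itô measure of the excursions $\epsilon$ of $\overline X-X$ away from $0$, where $\overline X_t=\sup_{s\le t}X_s$. The local time is normalised by $\mathbb E\int_0^\infty e^{-t}dL_t=1$. The entrance law is $q_t(dx)=n(\epsilon_t\in dx,\ t<\zeta)$, where $\zeta$ is the lifetime. Fix $\xi>0$ and put
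$$
Q(t)=\int_0^\infty e^{-\xi x}q_t(dx),\qquad m(du)=\frac1\pi\,\frac{\xi\,du}{\xi^2+u^2}\quad\text{on }(0,\infty).
$$
The measure $m$ has total mass $1/2$.

The main theorem of Chaumont and Małecki [CM, Theorem 1] is the following.

**Theorem 1.** *Suppose that $\Psi$ is nondecreasing on $(0,\infty)$. Then for all $t,\xi>0$,*
$$
Q(t)=\frac1\pi\int_0^\infty K(\lambda,\xi)\,e^{-t\Psi(\lambda)}\,d\Psi(\lambda),\tag{1}
$$
*where*
$$
K(\lambda,\xi)=\frac{\lambda}{\lambda^2+\xi^2}\exp\left(\int\log\frac{\lambda^2-u^2}{\Psi(\lambda)-\Psi(u)}\,m(du)\right).
$$

In [CM] the measure $d\Psi(\lambda)$ is written $\Psi'(\lambda)\,d\lambda$. The two agree when $\Psi$ is differentiable on $(0,\infty)$ or locally absolutely continuous. In every other case $d\Psi$ is the correct reading, as Section 5 shows.

### The known proof

The starting point, in [CM] and here, is the classical Baxter–Donsker formula [BD] in the form
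$$
\int_0^\infty e^{-zt}Q(t)\,dt=\exp\left(-\int\log(z+\Psi)\,dm\right),\qquad z>0.\tag{2}
$$
Its short derivation is recalled in the Appendix. The content of Theorem 1 is the inversion of this transform.

The proof in [CM] adapts the argument of Kwaśnicki, Małecki and Ryznar for the supremum [KMR, Theorem 4.1]. It has four steps:

1. Continue (2) to the slit plane and estimate its argument.
2. Apply the characterisation and integral representation of Stieltjes functions, and eliminate two constants.
3. Compute the boundary values on the cut.
4. Apply Stieltjes inversion.

The last step identifies a weak limit of measures with a pointwise limit of densities. For a merely increasing $\Psi$, this needs a further argument to exclude a singular part, which [CM] does not supply. Kwaśnicki's later work on processes with completely monotone jumps [K2] also inverts in time by complex methods. I know of no other proof of Theorem 1.

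### What is new

We replace these four steps by a direct computation of one expectation (Lemma 3), which we use twice. The computation needs only the elementary properties of gamma variables and Euler's beta and reflection formulas. The inversion then consists of Tonelli's theorem and uniqueness of Laplace transforms, so no singular part has to be excluded.

The proof gives the following more general statement. Theorem 1 follows from it by the substitution $s=\Psi(\lambda)$.

**Theorem 2.** *For every symmetric Lévy process that is not compound Poisson, and all $t,\xi>0$,*
$$
Q(t)=\frac1\pi\int_0^\infty e^{-ts}\,\sin\bigl(\pi\,m\{\Psi<s\}\bigr)\exp\left(-\int\log|s-\Psi|\,dm\right)ds.\tag{3}
$$

The tools come from the theory of Dirichlet means, surveyed in [JRY]. Identity (5) below is the Cifarelli–Regazzini, or Markov–Krein, identity [CR], and its one-line proof by gamma variables is that of Tsilevich, Vershik and Yor [TVY]. The formula in Lemma 3 is a form of the Cifarelli–Regazzini description of the law of a Dirichlet mean, obtained in [CR] by complex inversion. I claim no novelty for that formula. The contribution is its direct real-variable proof, which I have not found elsewhere, and its application to the entrance law.

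## 2. One beta integral

Let $(\gamma_v)_{v\ge0}$ be the standard gamma subordinator. Define a random measure $G$ on $(0,\infty)$ by $G((0,u])=\gamma_{m((0,u])}$. We use three standard facts (see [JRY, §§1.1, 1.2, 1.4.a]).

- **(G1)** The restrictions of $G$ to disjoint Borel sets are independent, and $G(A)$ is a gamma variable of shape $m(A)$. Thus $\mathbb Ee^{-rG(A)}=(1+r)^{-m(A)}$ for $r\ge0$.
- **(G2)** For Borel $g\ge0$, $\ \mathbb E\exp(-\int g\,dG)=\exp(-\int\log(1+g)\,dm)$.
- **(G3)** If $m(A)>0$, then $G(A)$ is independent of the probability measure $G|_A/G(A)$.

Fact (G2) follows from (G1) for simple $g$, and in general by monotone convergence. Fact (G3), read on finite partitions of $A$, says that a sum of independent gamma variables is independent of the proportions of its terms.

Suppose that $\int\log(1+|f|)\,dm<\infty$. Then $\int|f|\,dG<\infty$ almost surely, by (G2) with $g=r|f|$ and $r\downarrow0$. We write
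$$
\langle f\rangle_A=\frac1{G(A)}\int_Af\,dG,\qquad\langle f\rangle=\langle f\rangle_{(0,\infty)}
$$
for the random averages of $f$. The symbol $x_+^{-1/2}$ means $x^{-1/2}$ for $x>0$ and $0$ for $x\le0$.

**Lemma 3.** *Let $f$ be a real Borel function with $\int\log(1+|f|)\,dm<\infty$. Suppose that $m\{f=0\}=0$ and $a:=m\{f>0\}>0$. Then, as an identity in $(0,\infty]$,*
$$
\mathbb E\bigl[\langle f\rangle_+^{-1/2}\bigr]=\sin(\pi a)\,\exp\left(-\int\log|f|\,dm\right).\tag{4}
$$

*Proof.* Put $A=\{f>0\}$ and $U=\langle f\rangle_A$, so that $U>0$ almost surely. For $\delta>0$, facts (G1)–(G3) give
$$
\mathbb E(\delta+U)^{-a}=\delta^{-a}\,\mathbb Ee^{-G(A)U/\delta}=\exp\left(-\int_A\log(\delta+f)\,dm\right).\tag{5}
$$
Letting $\delta\downarrow0$, monotone convergence yields $\mathbb EU^{-a}=\exp(-\int_A\log|f|\,dm)$. If $a=1/2$, this is (4).

Otherwise put $A'=\{f<0\}$, $b=m(A')=\frac12-a$ and $V=\langle-f\rangle_{A'}$. In the same way, $\mathbb EV^{-b}=\exp(-\int_{A'}\log|f|\,dm)$. With $R=G(A')/G(A)$ we have
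$$
\langle f\rangle=\frac{U-RV}{1+R}.
$$
By (G1) and (G3), the variables $U,V,R$ are independent. As a ratio of independent gamma variables, $R$ has density $r^{b-1}(1+r)^{-1/2}/\mathrm B(a,b)$. When we integrate out $R$, the powers of $1+r$ cancel:
$$
\mathbb E\bigl[\langle f\rangle_+^{-1/2}\,\big|\,U,V\bigr]
=\frac1{\mathrm B(a,b)}\int_0^{U/V}\frac{r^{b-1}\,dr}{\sqrt{U-rV}}
=\frac{\mathrm B(b,\frac12)}{\mathrm B(a,b)}\,U^{-a}V^{-b}.
$$
Since $b+\frac12=1-a$, the constant equals $\pi/(\Gamma(a)\Gamma(1-a))=\sin(\pi a)$. Taking expectations proves (4). ∎

## 3. Proofs of the theorems

**Proof of Theorem 2.** Let $M=\langle\Psi\rangle$. By (2) and Lemma 3 with $f=z+\Psi$,
$$
\int_0^\infty e^{-zt}Q(t)\,dt=\mathbb E(z+M)^{-1/2}=\int_0^\infty e^{-zt}\,\frac{\mathbb Ee^{-tM}}{\sqrt{\pi t}}\,dt,\qquad z>0.
$$
The function $Q(t)=n(e^{-\xi\epsilon_t};\,t<\zeta)$ is right-continuous, because paths are right-continuous and $n(\zeta>t)<\infty$. Uniqueness of Laplace transforms, followed by Tonelli's theorem, therefore gives for every $t>0$
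$$
Q(t)=\frac{\mathbb Ee^{-tM}}{\sqrt{\pi t}}=\frac1\pi\int_0^\infty e^{-ts}\,\mathbb E\bigl[(s-M)_+^{-1/2}\bigr]\,ds.
$$
Now apply Lemma 3 with $f=s-\Psi$, for which $\langle f\rangle=s-M$. We have $m\{\Psi<s\}>0$ because $\Psi(0+)=0$, and $m\{\Psi=s\}=0$ for all but countably many $s$. This gives (3). ∎

**Proof of Theorem 1.** The function $\Psi$ increases continuously from $0$ to $\infty$, so we may substitute $s=\Psi(\lambda)$, $ds=d\Psi(\lambda)$ in (3). The maximal intervals on which $\Psi$ is constant are countable in number and carry no $d\Psi$-mass. For $\lambda$ outside them, $\Psi(\lambda)-\Psi(u)$ has the sign of $\lambda-u$. In particular,
$$
\sin\bigl(\pi\,m\{\Psi<\Psi(\lambda)\}\bigr)=\sin\arctan\frac\lambda\xi=\frac{\lambda}{\sqrt{\lambda^2+\xi^2}}.
$$
Thus (3) becomes (1), given the elementary integral
$$
\int\log|\lambda^2-u^2|\,m(du)=\tfrac12\log(\lambda^2+\xi^2).\tag{6}
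$$

To check (6), put $\lambda=\xi\tan\varphi$ and $u=\xi\tan\theta$. Then $m(du)=d\theta/\pi$ on $(0,\pi/2)$, and
$$
|\lambda^2-u^2|=(\lambda^2+\xi^2)\,\frac{|\sin(\varphi-\theta)\sin(\varphi+\theta)|}{\cos^2\theta}.
$$
The logarithms of the numerator and the denominator have the same integral over $0<\theta<\pi/2$, namely the integral of $\log|\sin|$ over one period. They cancel, and (6) follows. ∎

## 4. Two consequences

### The density for subordinate Brownian motions

The density formula [CM, Theorem 2] follows from Theorem 1 as in [CM]. We include the deduction for completeness. The results of [CM, §4] on asymmetric stable processes are independent of Theorem 1 and are not treated here.

Let $\Psi(u)=\psi(u^2)$, where $\psi$ is a complete Bernstein function. By [K1, Theorem 1.1], Kwaśnicki's generalised eigenfunction $F_\lambda$ is characterised by
$$
\int_0^\infty e^{-\xi x}F_\lambda(x)\,dx=\sqrt{\psi'(\lambda^2)}\,K(\lambda,\xi),\qquad \xi>0.\tag{7}
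$$
It has the form $F_\lambda(x)=\sin(\lambda x+\vartheta_\lambda)-H_\lambda(x)$, with $H_\lambda$ bounded and completely monotone.

**Corollary 4.** *If $\int_1^\infty e^{-t_0\psi(\lambda^2)}\lambda\sqrt{\psi'(\lambda^2)}\,d\lambda<\infty$ for some $t_0>0$, then for every $t\ge t_0$ the measure $q_t$ has density*
$$
q_t(x)=\frac2\pi\int_0^\infty e^{-t\psi(\lambda^2)}F_\lambda(x)\,\lambda\sqrt{\psi'(\lambda^2)}\,d\lambda,\qquad x>0.
$$

*Proof.* Positivity of (7) forces $F_\lambda(0+)\ge0$. Hence $0\le H_\lambda\le1$ and $|F_\lambda|\le2$. By concavity, $\lambda^2\psi'(\lambda^2)\le\psi(1)$ for $\lambda\le1$. So the integral converges absolutely and is bounded in $x$. By Fubini's theorem, (7) and $d\Psi(\lambda)=2\lambda\psi'(\lambda^2)\,d\lambda$, its Laplace transform is the right side of (1). Uniqueness of Laplace transforms finishes the proof. ∎

### The supremum

The result [KMR, Theorem 4.1], on which the original proof was modelled, comes from the same lemma with the sign of $f$ reversed.

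**Corollary 5.** *Under the assumptions of Theorem 1,*
$$
\mathbb Ee^{-\xi\overline X_t}=\frac1\pi\int_0^\infty\frac{\xi\,K(\lambda,\xi)}{\lambda\sqrt{\Psi(\lambda)}}\,e^{-t\Psi(\lambda)}\,d\Psi(\lambda).
$$

*Proof.* The left side is right-continuous in $t$. By [BD, Theorem 1], its Laplace transform in $t$ is $z^{-1/2}$ times the right side of (2). Since $M>0$ almost surely, the arcsine integral shows that this transform equals
$$
\mathbb E\frac1{\sqrt{z(z+M)}}=\frac1\pi\int_0^\infty\frac{\mathbb E[(M-s)_+^{-1/2}]}{\sqrt s\,(z+s)}\,ds.
$$
Invert by replacing $1/(z+s)$ with $e^{-ts}$, apply Lemma 3 to $f=\Psi-s$, and substitute $s=\Psi(\lambda)$ as before. The sine is now $\xi/\sqrt{\lambda^2+\xi^2}$, and (6) gives the result. ∎

## 5. The meaning of $\Psi'(\lambda)\,d\lambda$

This section is not needed for the proofs above. It shows that writing $d\Psi$ loses nothing from the statement in [CM].

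A monotone function that is differentiable at every point of an interval is locally absolutely continuous there [Ru, Theorem 7.21]. For locally absolutely continuous $\Psi$, formula (1) is exactly the formula printed in [CM]. In general, the integrand in (1) is strictly positive and the integral is finite. So the version with the almost-everywhere derivative $\Psi'$ holds **if and only if** $d\Psi$ has no singular part.

A singular part can occur. By a theorem of Salem (see [Ka, Chapter 17]), there is a singular probability measure $\mu$ on $[1,2]$ whose Fourier transform is $O(|x|^{-1/4})$. The function $h(u)=\mu((|u|,\infty))$ is even, continuous and compactly supported. Its transform
$$
k(x)=\frac1{2\pi}\int_{\mathbb R}h(u)\cos(ux)\,du=\frac1{\pi x}\int\sin(\lambda x)\,\mu(d\lambda)
$$
is bounded and satisfies $|k(x)|\le C|x|^{-5/4}$. Hence $C|x|^{-5/4}+k(x)$ is a symmetric Lévy density of infinite mass. By Fourier inversion, its exponent is
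$$
\Psi(u)=c|u|^{1/4}+h(0)-h(u)=c|u|^{1/4}+\mu([0,|u|]),\qquad c>0.
$$
This exponent is strictly increasing on $(0,\infty)$, and $d\Psi$ has singular part $\mu$.

## Appendix. The classical formula (2)

Since $X$ is not compound Poisson and is symmetric, $\mathbb P(X_t=0)=0$ for $t>0$ [Sa, Theorem 27.4], and $0$ is regular for both half-lines. The measure $q_t(dx)\,dt$ is then the potential measure of the ladder process [Ch, Lemma 1]. So the left side of (2) is $1/\kappa(z,\xi)$, where $\kappa$ is the ladder exponent. Our normalisation is $\kappa(1,0)=1$, and Fristedt's formula [Be, Corollary VI.10] reads
$$
\frac1{\kappa(z,\xi)}=\exp\int_0^\infty\mathbb E\bigl[e^{-zt-\xi X_t}-e^{-t};\ X_t\ge0\bigr]\frac{dt}t.
$$
By symmetry and the identity $\frac12e^{-\xi|x|}=\int\cos(ux)\,m(du)$, the expectation equals $\int(e^{-t(z+\Psi)}-e^{-t})\,dm$. Frullani's integral
$$
\int_0^\infty(e^{-ty}-e^{-t})\,\frac{dt}t=-\log y
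$$
now gives (2). Fubini's theorem applies because this integrand has constant sign in $t$ and $\int|\log(z+\Psi)|\,dm<\infty$.

## References

- **[BD]** G. Baxter and M. D. Donsker, On the distribution of the supremum functional for processes with stationary independent increments, *Trans. Amer. Math. Soc.* 85 (1957), 73–87.
- **[Be]** J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
- **[Ch]** L. Chaumont, On the law of the supremum of Lévy processes, *Ann. Probab.* 41 (2013), 1191–1217.
- **[CM]** L. Chaumont and J. Małecki, The entrance law of the excursion measure of the reflected process for some classes of Lévy processes, *Acta Appl. Math.* 169 (2020), 59–77. Numbering follows arXiv:1901.09106.
- **[CR]** D. M. Cifarelli and E. Regazzini, Distribution functions of means of a Dirichlet process, *Ann. Statist.* 18 (1990), 429–442.
- **[JRY]** L. F. James, B. Roynette and M. Yor, Generalized gamma convolutions, Dirichlet means, Thorin measures, with explicit examples, *Probab. Surveys* 5 (2008), 346–415.
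- **[Ka]** J.-P. Kahane, *Some Random Series of Functions*, 2nd ed., Cambridge University Press, 1985.
- **[K1]** M. Kwaśnicki, Spectral analysis of subordinate Brownian motions on the half-line, *Studia Math.* 206 (2011), 211–271.
- **[K2]** M. Kwaśnicki, Suprema of Lévy processes with completely monotone jumps: spectral-theoretic approach, arXiv:2212.11390.
- **[KMR]** M. Kwaśnicki, J. Małecki and M. Ryznar, Suprema of Lévy processes, *Ann. Probab.* 41 (2013), 2047–2065.
- **[Ru]** W. Rudin, *Real and Complex Analysis*, 3rd ed., McGraw-Hill, 1987.
- **[Sa]** K. Sato, *Lévy Processes and Infinitely Divisible Distributions*, Cambridge University Press, 1999.
- **[TVY]** N. Tsilevich, A. Vershik and M. Yor, Distinguished properties of the gamma process and related topics, arXiv:math/0005287.
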